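\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{deft}{Definition}
\newtheorem*{notat}{Notations}
\newtheorem{rque}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\dpar}{\partial_\parallel}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}}

\title{On the finite Larmor radius approximation for electrons:\\
a short proof of the anisotropic quasineutral limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the drift-fluid system introduced by Han-Kwan \cite{HK} for strongly
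magnetized electrons. We give a short and self-contained proof of the existence of analytic
solutions on a time interval independent of the Debye length, and of the quasineutral limit with
its oscillating correctors. Both follow from one explicit change of unknowns, which uses the
electric current to remove every singular term from the equations. Existence is then a Picard
iteration in a Banach algebra. Convergence, including the equations for the correctors, comes
from Ascoli's theorem and the Riemann--Lebesgue lemma. It holds along subsequences under a
uniform $H^s$ bound with $s>3/2$ (instead of $s>7/2$), and without extraction for the analytic
solutions when their data converge.
\end{abstract}

\textbf{Keywords}: Quasineutral limit - Finite Larmor radius approximation - Plasma oscillations
- Filtering - Cauchy-Kovalevskaya theorem.

\section{Introduction}

\subsection{Presentation of the problem}

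Our purpose is to simplify the proof of the two main theorems of \cite{HK}, which describe a cold
quasineutral gas of electrons moving among fixed ions in a strong magnetic field.

\begin{notat}\leavevmode
\begin{itemize}
\item We write $x=(x_\perp,x_\parallel)\in\T^2\times\T$, with $\T=\mathbb{R}/\mathbb{Z}$, and
$\nabla_\perp=(\partial_1,\partial_2)$, $\nabla^\perp=(\partial_2,-\partial_1)$,
$\dpar=\partial_3$.
\item The perpendicular average is $\av{f}=\int f\,dx_\perp$. Functions of $x_\parallel$ alone
are also seen as functions on $\T^3$.
\item The Fourier coefficients of $f$ are $\hat f(k)=\int f(x)e^{-2i\pi k\cdot x}dx$, for
$k\in\mathbb{Z}^3$.
\end{itemize}
\end{notat}

The density $\rho_\eps(t,x)$, the parallel velocity $v_\eps(t,x)$ and the potentials
$\phi_\eps(t,x)$, $V_\eps(t,x_\parallel)$ are real functions which solve
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_t\rho_\eps+\nabla_\perp\cdot(\rho_\eps E^\perp_\eps)+\dpar(\rho_\eps v_\eps)=0,\\[2pt]
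\partial_tv_\eps+\nabla_\perp\cdot(v_\eps E^\perp_\eps)+v_\eps\dpar v_\eps
   =-\eps\dpar\phi_\eps-\dpar V_\eps,\\[2pt]
E^\perp_\eps=-\nabla^\perp\phi_\eps,\qquad
-\eps^2\dpar^2\phi_\eps-\Delta_\perp\phi_\eps=\rho_\eps-\av{\rho_\eps},\\[2pt]
-\eps\dpar^2V_\eps=\av{\rho_\eps}-1.
\end{array}\right.
\end{equation}
The limit system, as $\eps\to0$, involves a pressure $p(t,x_\parallel)$:
\begin{equation}\label{lim}
\left\{\begin{array}{l}
\partial_t\rho+\nabla_\perp\cdot(\rho E^\perp)+\dpar(\rho v)=0,\\[2pt]
\partial_tv+\nabla_\perp\cdot(vE^\perp)+v\dpar v=-\dpar p,\\[2pt]
E^\perp=\nabla^\perp\Delta_\perp^{-1}(\rho-\av{\rho}),\qquad \av{\rho}=1.
\end{array}\right.
\end{equation}
There are two difficulties. The force $-\dpar V_\eps$ has size $1/\se$ and oscillates at frequency
$1/\se$. Moreover, two-stream instabilities stand in the way of uniform Sobolev estimates, which
is why solutions are built for analytic data.

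The proof in \cite{HK} adapts the method of Grenier \cite{Gre1} for multi-fluid Euler--Poisson
systems. That method is also the basis of the recent work \cite{GIRR} on the Vlasov--Maxwell
system, and we know of no other proof for \eqref{sys}. It starts from a second order equation for
the electric field and has two separate parts.
\begin{itemize}
\item For existence, the time primitive of the field is subtracted from the velocity. Six
quantities, and then their differences along an iteration, are estimated in the weighted norms of
Caflisch \cite{Caf}.
\item For convergence, a different filter is built from a moving average in time. Two lemmas of
\cite{Gre1} provide this filter and the correctors. A further computation, omitted in \cite{HK},
gives the equations for the correctors.
\end{itemize}

We replace both constructions with one observation: \emph{the velocity $v_\eps$ and the current
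$\av{\rho_\eps v_\eps}$ are driven by the same singular force}. Their difference is therefore
slow, while the current and the rescaled field form a harmonic oscillator. If the complex
amplitude of this oscillator is taken as an independent unknown, one gets a closed first order
system, \eqref{filt} below, with polynomial nonlinearities and coefficients bounded uniformly in
$\eps$. This one system serves for both theorems, and its terms need not be estimated one by one.

The ingredients have a history. Subtracting a common oscillating field from all the velocities is
the idea of \cite{Gre1}. Conjugating by the fast group is the filtering method of Schochet
\cite{Sch} and Grenier \cite{Gre2}. The oscillator formed by the current and the field is used,
in modulated energy arguments, by Masmoudi \cite{Mas} and by Han-Kwan and Hauray
\cite[Section 4.3]{HKH}. Evolving the field by Amp\`ere's law and recovering Gauss's law
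afterwards is customary for Maxwell's equations. Finally, Lemma \ref{CK} is an elementary case of
the theorem of Nirenberg \cite{Nir} and Nishida \cite{Nis}; we prove it directly, with a norm of
the kind used by Duchon and Robert \cite{DR}. Our contribution is the reduction of \eqref{sys} to
\eqref{filt}, and the proofs that result from it.

\subsection{Organization of the paper}

Section \ref{sec-results} contains the statements. In Section \ref{sec-exi} we introduce the new
unknowns and prove uniform existence (Theorem \ref{exi}). In Section \ref{sec-con} we pass to the
limit (Theorem \ref{con}) and solve the limit system as a by-product (Proposition \ref{exi2}).
Section \ref{sec-disc} compares Theorem \ref{con} with its formulation in \cite{HK}, and a brief
conclusion follows.

\section{Statement of the results}\label{sec-results}

We work in the analytic spaces of \cite{Gre1,HK}.

\begin{deft}
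For $\delta>1$, $B_\delta$ is the Banach algebra of functions $f$ on $\T^3$ with
\[
|f|_\delta=\sum_{k\in\mathbb{Z}^3}\delta^{|k|}|\hat f(k)|<+\infty .
\]
Complex values are allowed. The norm of a vector is the sum of the norms of its components.
\end{deft}

The first result gives a life span which does not depend on $\eps$.

\begin{thm}\label{exi}
Let $\delta_0>1$. Consider real data $\rho_\eps(0),v_\eps(0)$, bounded in $B_{\delta_0}$
uniformly in $\eps$, with
\[
\int\rho_\eps(0)\,dx=1,\qquad |\av{\rho_\eps(0)}-1|_{\delta_0}\le C\se .
\]
There is $\eta>0$ such that, for all $\eps>0$ and $\delta_1\in\,]1,\delta_0[$, system \eqref{sys}
has a unique solution $(\rho_\eps,v_\eps)$ in $\cC([0,\eta(\delta_0-\delta_1)[,B_{\delta_1})$ with
these data. The functions $\rho_\eps$, $v_\eps$ and $\se\,\dpar V_\eps$ are bounded in this space
uniformly in $\eps$.
\end{thm}

To describe the limit we need the rescaled field, the total momentum and the mean-free current:
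\begin{equation}\label{defs}
\cE_\eps=-\se\,\dpar V_\eps,\qquad m_\eps=\int\rho_\eps v_\eps\,dx,\qquad
J_\eps=\av{\rho_\eps v_\eps}-m_\eps .
\end{equation}

\begin{thm}\label{con}
Let $s>3/2$, and let $(\rho_\eps,v_\eps)$ be solutions to \eqref{sys} on $[0,T]$ such that
\begin{equation}\tag{$H$}\label{H}
\sup_{t\le T,\,\eps}\big(\|\rho_\eps\|_{H^s}+\|v_\eps\|_{H^s}+\|\cE_\eps\|_{H^s}\big)<+\infty .
\end{equation}
\begin{enumerate}[(i)]
\item Every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{conv}
\begin{gathered}
\rho_\eps\to\rho,\qquad
v_\eps-\frac1i\big(E_+e^{it/\se}-E_-e^{-it/\se}\big)\to v,\\
\cE_\eps-\big(E_+e^{it/\se}+E_-e^{-it/\se}\big)\to0
\end{gathered}
\end{equation}
in $\cC([0,T],H^{s'})$ for all $s'<s$. The pair $(\rho,v)$ solves \eqref{lim}. The correctors
$E_\pm(t,x_\parallel)$ have zero mean (that is, they are gradients) and solve
\begin{equation}\label{corr}
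\partial_tE_\pm+\av{\rho v}\,\dpar E_\pm=0 .
\end{equation}
The initial values are
\begin{equation}\label{data}
\rho(0)=\lim\rho_\eps(0),\quad v(0)=\lim\,(v_\eps-J_\eps)(0),\quad
E_\pm(0)=\lim\tfrac12(\cE_\eps\pm iJ_\eps)(0).
\end{equation}
\item Call $(H')$ the bound \eqref{H} with $H^s$ replaced by $B_\delta$, for some $\delta>1$.
Under $(H')$, the convergences \eqref{conv} hold in $\cC([0,T],B_{\delta'})$ for all
$\delta'\in\,]1,\delta[$.
\item Assume that the limits \eqref{data} exist for the whole family, in the sense of
distributions. If $(H')$ holds, or if \eqref{lim} has at most one solution in
$L^\infty(0,T;H^s)$ with these data, then \eqref{conv} holds without extraction.
\end{enumerate}
\end{thm}

\begin{rque}\leavevmode
\begin{itemize}
\item The solutions of Theorem \ref{exi} satisfy $(H')$, hence \eqref{H}, for every
$T<\eta(\delta_0-1)$.
\item In \cite{HK} one assumes $s>7/2$, and the last two convergences in \eqref{conv} are obtained
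for $s'<s-1$ only.
\item We have corrected two normalizations in the statement of \cite{HK} and made the extraction
explicit. Section \ref{sec-disc} gives the reasons.
\end{itemize}
\end{rque}

The local well-posedness of \eqref{lim} for analytic data, also due to \cite{HK}, follows.

\begin{prop}\label{exi2}
Let $\rho(0),v(0)\in B_{\delta_0}$ be real, with $\av{\rho(0)}=1$ and $\dpar\av{\rho(0)v(0)}=0$.
There is $\eta>0$ such that, for all $\delta_1\in\,]1,\delta_0[$, system \eqref{lim} has a unique
solution $(\rho,v,\dpar p)$ with these data and
$\rho,v\in\cC([0,\eta(\delta_0-\delta_1)[,B_{\delta_1})$.
\end{prop}

\section{Proof of Theorem \ref{exi}}\label{sec-exi}

\subsection{A fixed point lemma in $B_\delta$ spaces}

We call \emph{polynomial} an expression $P(t,U)$ built from the components of $U$ by finitely
many of the following operations: sum, product, complex conjugation, Fourier multiplier with
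bounded symbol, and multiplication by a bounded continuous function of $t$. A \emph{polynomial
system} is a system
\begin{equation}\label{poly}
\partial_tU=P_0(t,U)+\sum_{j=1}^3\partial_jP_j(t,U)
\end{equation}
in which the components of the $P_j$ are polynomials.

\begin{lem}\label{CK}\leavevmode
\begin{enumerate}[(i)]
\item Let $\delta_0>1$ and $M>0$. There is $\eta>0$ such that, if $|U_0|_{\delta_0}\le M$, then
\eqref{poly} has a solution with $U(0)=U_0$ and with norm at most $2M$ in
$\cC([0,\eta(\delta_0-\delta_1)],B_{\delta_1})$ for every $\delta_1\in\,]1,\delta_0[$. The number
$\eta$ depends on the symbols and on the functions of $t$ in the $P_j$ only through their bounds.
\item Two solutions in $\cC([0,T],B_\delta)$, $\delta>1$, with the same initial value are equal.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Put $\delta(t)=\delta_0-t/\eta$ on $I=[0,\eta(\delta_0-1)]$. Let $X$ be the Banach space of
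functions $u(t,x)$ whose Fourier coefficients are continuous on $I$ and satisfy
\[
\|u\|=\sum_{k\in\mathbb{Z}^3}\ \sup_{t\in I}\ \delta(t)^{|k|}|\hat u(t,k)|<+\infty .
\]
Since $\delta(t)\ge1$, we have $\delta(t)^{|k|}\le\delta(t)^{|k-l|}\delta(t)^{|l|}$, so that
$\|uu'\|\le\|u\|\,\|u'\|$. Conjugation is an isometry of $X$, and a multiplier or a function of
$t$ acts with norm at most its supremum. Hence, on the ball $\|U\|\le2M$, each $P_j$ is bounded by
$\Lambda$ and $\Lambda$-Lipschitz, for some $\Lambda$ independent of $\eta$.

Integrating the inequality
$\frac{d}{dt}\delta(t)^{-|k|-1}\ge\frac{1+|k|}{\eta\delta_0^2}\,\delta(t)^{-|k|}$, we find
\[
(1+|k|)\int_0^t\delta(\sigma)^{-|k|}d\sigma\le\eta\delta_0^2\,\delta(t)^{-|k|}.
\]
Applied to each Fourier mode, this shows that $u\mapsto\int_0^tu$ and
$u\mapsto\int_0^t\partial_ju$ have norm at most $2\pi\delta_0^2\eta$ on $X$. Therefore, if
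$8\pi\delta_0^2\eta\Lambda\le\min(M,1/2)$, the map
\[
U\longmapsto U_0+\int_0^t\Big(P_0(\sigma,U)+\sum_j\partial_jP_j(\sigma,U)\Big)d\sigma
\]
is a contraction of the ball into itself. Its fixed point solves \eqref{poly}. For
$t\le\eta(\delta_0-\delta_1)$ we have $\delta(t)\ge\delta_1$, so its Fourier series converges
normally in $\cC([0,\eta(\delta_0-\delta_1)],B_{\delta_1})$, with norm at most $2M$.

$(ii)$ Both solutions satisfy $|\hat U(t,k)|\le C\delta^{-|k|}$. Choose
$\delta_0\in\,]1,\delta[$, set $M=C\sum_k(\delta_0/\delta)^{|k|}$, and take $\eta$ as above.
Suppose that the solutions agree at some time $t_0<T$. Take $t_0$ as the origin of time, and
shorten $I$ if it goes beyond $T$. Both solutions have norm at most $M$ in $X$ and are fixed
points of the same contraction, so they agree on $I$. Since $\eta$ does not depend on $t_0$,
finitely many steps cover $[0,T]$.
\end{proof}

\subsection{Removal of the plasma oscillations}\label{sec-osc}

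We drop the index $\eps$ from the unknowns until the end of Section \ref{sec-exi}. Solving the
equation for $\phi$ gives $E^\perp=K_\eps\rho$ and $-\eps\dpar\phi=L_\eps\rho$, where
$(K_\eps,L_\eps)$ is the Fourier multiplier with symbol
\begin{equation}\label{symb}
\frac{(k_2,\,-k_1,\,\eps k_\parallel)}{2i\pi\,(|k_\perp|^2+\eps^2k_\parallel^2)}
\quad\text{if }k_\perp\ne0,\qquad 0\quad\text{if }k_\perp=0 .
\end{equation}
This symbol has modulus at most $1$ for all $\eps\ge0$. We have $\nabla_\perp\cdot K_\eps\rho=0$
and, because the symbol is odd, $\int\rho L_\eps\rho\,dx=0$ for real $\rho$. In terms of
$\cE(t,x_\parallel)=-\se\,\dpar V$, system \eqref{sys} consists of the fluid equations
\begin{equation}\label{fluid}
\left\{\begin{array}{l}
\partial_t\rho=-\nabla_\perp\cdot(\rho K_\eps\rho)-\dpar(\rho v),\\[2pt]
\partial_tv=-\nabla_\perp\cdot(vK_\eps\rho)-\dpar(v^2/2)+L_\eps\rho+\cE/\se,
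\end{array}\right.
\end{equation}
together with Gauss's law
\begin{equation}\label{gauss}
\av{\rho}-\se\,\dpar\cE=1,\qquad\int\cE\,dx_\parallel=0 .
\end{equation}

The equations \eqref{fluid} give
$\partial_t(\rho v)+\nabla_\perp\cdot(\rho vK_\eps\rho)+\dpar(\rho v^2)
=\rho L_\eps\rho+\rho\,\cE/\se$. Averaging in $x_\perp$, and without using \eqref{gauss}, we get
\begin{equation}\label{mom}
\partial_t\av{\rho}=-\dpar\av{\rho v},\qquad
\partial_t\av{\rho v}=\big(\av{\rho}-\se\,\dpar\cE\big)\frac{\cE}{\se}+R,
\end{equation}
where
\begin{equation}\label{R}
R=\dpar\Big(\frac{\cE^2}{2}-\av{\rho v^2}\Big)+\av{\rho L_\eps\rho},
\qquad\text{so that}\quad\int R\,dx_\parallel=0 .
\end{equation}
Now insert \eqref{gauss} in \eqref{mom}. The second equation becomes
$\partial_t\av{\rho v}=\cE/\se+R$, so the momentum $m$ of \eqref{defs} is constant in time. The
first one becomes $\dpar(\se\,\partial_t\cE+J)=0$. As $\cE$ and $J$ have zero mean, we obtain
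\begin{equation}\label{osc}
\partial_t\cE=-\frac{J}{\se},\qquad\partial_tJ=\frac{\cE}{\se}+R .
\end{equation}
The singular term is the same for $J$ as for $v$, and the singular part of \eqref{osc} rotates
$\cE+iJ$ at constant speed. We therefore set
\begin{equation}\label{change}
w=v-J,\qquad A=e^{-it/\se}(\cE+iJ).
\end{equation}
By \eqref{fluid} and \eqref{osc}, the unknown $U=(\rho,w,A)$ solves
\begin{equation}\label{filt}
\left\{\begin{array}{l}
\partial_t\rho=-\nabla_\perp\cdot(\rho K_\eps\rho)-\dpar(\rho v),\\[2pt]
\partial_tw=-\nabla_\perp\cdot(vK_\eps\rho)-\dpar(v^2/2)+L_\eps\rho-R,\\[2pt]
\partial_tA=ie^{-it/\se}R,
\end{array}\right.
\end{equation}
in which $R$ stands for \eqref{R}, and $\cE,J,v$ stand for
\begin{equation}\label{back}
\cE=\operatorname{Re}(e^{it/\se}A),\qquad J=\operatorname{Im}(e^{it/\se}A),\qquad v=w+J .
\end{equation}
Since $\av{\cdot}$ is the multiplier with symbol $\mathbf{1}_{k_\perp=0}$, this is a polynomial
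system. \emph{It depends on $\eps$ only through the symbol \eqref{symb} and the factors
$e^{\pm it/\se}$, which are all bounded by $1$.}

\subsection{Existence and uniqueness}

Define $\cE(0)$ by \eqref{gauss}, which is possible because $\int\rho(0)\,dx=1$. Put
$m=\int\rho(0)v(0)\,dx$ and $J(0)=\av{\rho(0)v(0)}-m$. Then
\[
|\cE(0)|_{\delta_0}\le\eps^{-1/2}|\av{\rho(0)}-1|_{\delta_0}\le C,\qquad
|J(0)|_{\delta_0}\le|\rho(0)|_{\delta_0}|v(0)|_{\delta_0},
\]
so the datum $U(0)$ given by \eqref{change} is bounded in $B_{\delta_0}$ uniformly in $\eps$.
Lemma \ref{CK} $(i)$ provides a solution $U$ to \eqref{filt}, with $\eta$ and $M$ independent of
$\eps$. The Picard iterates starting from $U(0)$ keep $\rho$ and $w$ real and $A$ independent of
$x_\perp$, so the same is true of $U$. Define $\cE,J,v$ by \eqref{back}. Then $\rho,v,\cE$ satisfy
the bounds of the theorem.

Let us check that they solve \eqref{sys}. The equation for $A$ is equivalent to \eqref{osc}.
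Adding the equations for $w$ and $J$ gives \eqref{fluid}, and hence \eqref{mom}. Since $A(0)$ and
$R$ have zero mean, so do $A$ and $\cE$. Only the first identity in \eqref{gauss} is left. The
functions
\[
a=\av{\rho}-\se\,\dpar\cE-1,\qquad b=\av{\rho v}-m-J
\]
vanish at $t=0$, and \eqref{mom} and \eqref{osc} give
\begin{equation}\label{ab}
\partial_ta=-\dpar b,\qquad\partial_tb=a\,\cE/\se .
\end{equation}
For fixed $\eps$, equations \eqref{filt} and \eqref{ab} form a polynomial system. It has the two
solutions $(U,a,b)$ and $(U,0,0)$, with the same initial value. For any $T<\eta(\delta_0-1)$, both
belong to $\cC([0,T],B_\delta)$ for some $\delta>1$. By Lemma \ref{CK} $(ii)$, $a=b=0$, and
existence is proved.

Conversely, by Section \ref{sec-osc}, a solution to \eqref{sys} in $\cC([0,T],B_{\delta_1})$
gives a solution to \eqref{filt} in the same space, from which it is recovered by \eqref{back}.
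Uniqueness thus follows from Lemma \ref{CK} $(ii)$. \qed

\section{Proof of Theorem \ref{con}}\label{sec-con}

Since $s>3/2$, the space $H^s(\T^3)$ is an algebra of continuous functions. Let
$Q=\,]0,T[\,\times\T^3$. For fixed $\eps$, \eqref{H} and \eqref{fluid} show that
$\rho_\eps,v_\eps\in H^1(Q)\cap L^\infty(Q)$, which justifies the product rule used in Section
\ref{sec-osc}. Thus $m_\eps$ is constant and $U_\eps=(\rho_\eps,w_\eps,A_\eps)$, defined by
\eqref{change}, solves \eqref{filt}. We write $\tau=t/\se$.

\subsection*{Step 1: Strong compactness}

By \eqref{H}, $U_\eps$ is bounded in $L^\infty(0,T;H^s)$. By \eqref{filt}, $\partial_tU_\eps$ is
then bounded in $L^\infty(0,T;H^{s-1})$. Ascoli's theorem and interpolation give a subsequence
along which $m_\eps\to m$ and
\[
(\rho_\eps,w_\eps,A_\eps)\to(\rho,v,A)\quad\text{in }\cC([0,T],H^{s'})\text{ for all }s'<s .
\]
In particular the convergence is uniform on $Q$, and the limit lies in $L^\infty(0,T;H^s)$. Set
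$E_+=A/2$ and $E_-=\overline{A}/2$. These functions of $(t,x_\parallel)$ have zero mean, and
\[
\operatorname{Re}(e^{i\tau}A)=E_+e^{i\tau}+E_-e^{-i\tau},\qquad
\operatorname{Im}(e^{i\tau}A)=\frac1i\big(E_+e^{i\tau}-E_-e^{-i\tau}\big).
\]
Hence \eqref{back} gives \eqref{conv}, and \eqref{change} at $t=0$ gives \eqref{data}.

\subsection*{Step 2: The constraints}

We pass to the limit in the identities $\av{\rho_\eps}=1+\se\,\dpar\cE_\eps$ and
$\av{\rho_\eps w_\eps}=m_\eps+(1-\av{\rho_\eps})J_\eps$, and find
\begin{equation}\label{constr}
\av{\rho}=1,\qquad\av{\rho v}=m .
\end{equation}

\subsection*{Step 3: Equations for the limit and for the correctors}

The symbols \eqref{symb} are bounded by $1$ and converge pointwise as $\eps\to0$. By dominated
convergence, $K_\eps\rho_\eps\to K_0\rho=\nabla^\perp\Delta_\perp^{-1}(\rho-\av{\rho})$ and
$L_\eps\rho_\eps\to0$ in $L^2(Q)$. Expanding $v_\eps=w_\eps+J_\eps$ in \eqref{R} and using
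\eqref{constr}, we get
\begin{equation}\label{Rexp}
R_\eps=\dpar\Big(\frac{\cE_\eps^2}{2}-J_\eps^2-2mJ_\eps-\av{\rho v^2}+r_\eps\Big)+r'_\eps,
\qquad r_\eps,\,r'_\eps\to0\text{ in }L^2(Q).
\end{equation}
Recall that $\cE_\eps+iJ_\eps=e^{i\tau}A_\eps$, with $A_\eps\to A$ uniformly. By the
Riemann--Lebesgue lemma, $e^{in\tau}\rightharpoonup0$ for every integer $n\ne0$. So, weakly in
$L^2(Q)$,
\begin{gather}
J_\eps\rightharpoonup0,\qquad
\cE_\eps^2-J_\eps^2=\operatorname{Re}(e^{2i\tau}A_\eps^2)\rightharpoonup0,\label{w1}\\
e^{-i\tau}J_\eps\rightharpoonup\frac{A}{2i},\qquad
e^{-i\tau}\Big(\frac{\cE_\eps^2}{2}-J_\eps^2-\av{\rho v^2}\Big)\rightharpoonup0 .\label{w2}
\end{gather}
The last limit holds because the bracket contains only even powers of $e^{i\tau}$.

We can now take the limit of each line of \eqref{filt} in the sense of distributions. Since
$v_\eps=w_\eps+J_\eps\rightharpoonup v$, the products $\rho_\eps K_\eps\rho_\eps$,
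$\rho_\eps v_\eps$ and $v_\eps K_\eps\rho_\eps$ tend to $\rho K_0\rho$, $\rho v$ and $vK_0\rho$.
This gives the first equation of \eqref{lim}. In the second line, by \eqref{Rexp} and \eqref{w1},
\begin{align*}
\dpar\frac{v_\eps^2}{2}+R_\eps
&=\dpar\Big(\frac{w_\eps^2}{2}+(w_\eps-2m)J_\eps+\frac{\cE_\eps^2-J_\eps^2}{2}
  -\av{\rho v^2}+r_\eps\Big)+r'_\eps\\
&\longrightarrow\dpar\Big(\frac{v^2}{2}-\av{\rho v^2}\Big).
\end{align*}
This gives the second equation of \eqref{lim}, with $p=-\av{\rho v^2}$. In the third line, by
\eqref{Rexp} and \eqref{w2}, only the term $-2mJ_\eps$ contributes:
\[
\partial_tA=i\,\dpar\Big(-2m\,\frac{A}{2i}\Big)=-m\,\dpar A .
\]
As $m=\av{\rho v}$, this is \eqref{corr}, and $(i)$ is proved.

\subsection*{Step 4: Analytic bounds and convergence of the whole family}

Under $(H')$, $U_\eps$ and its limit are bounded in $B_\delta$. Each Fourier coefficient
converges uniformly in time, and
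$\sum_{|k|>N}(\delta')^{|k|}|\hat f(k)|\le(\delta'/\delta)^N|f|_\delta$. This proves $(ii)$.

For $(iii)$, it is enough to see that all subsequences give the same limit. The pairs $(\rho,v)$
obtained above solve \eqref{lim} with the same data and with $p=-\av{\rho v^2}$. With this
pressure, the evolution equations in \eqref{lim} form a polynomial system. Under $(H')$, the pairs
therefore coincide by $(ii)$ and Lemma \ref{CK} $(ii)$. In the other case they coincide by
assumption. Finally $E_\pm(t,x_\parallel)=E_\pm(0,x_\parallel-mt)$, with
$m=\int\rho(0)v(0)\,dx$, is determined by the data. \qed

\subsection*{Proof of Proposition \ref{exi2}}

Apply Theorem \ref{exi} with the data $(\rho(0),v(0))$ for every $\eps$. Then
$\cE_\eps(0)=J_\eps(0)=0$. For each $T<\eta(\delta_0-\delta_1)$, the bound $(H')$ holds with some
$\delta>\delta_1$, and Theorem \ref{con} gives the solution.

Conversely, any analytic solution to \eqref{lim} satisfies, by the computation leading to
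\eqref{mom},
\[
\dpar\av{\rho v}=0,\qquad\partial_t\av{\rho v}=-\dpar\big(p+\av{\rho v^2}\big).
\]
In the second identity, the left side does not depend on $x_\parallel$ and the right side has zero
mean, so both vanish. Thus $\dpar p=-\dpar\av{\rho v^2}$, and uniqueness follows as in Step 4.
\qed

\section{Discussion on the statement of Theorem \ref{con}}\label{sec-disc}

We compare here with Theorem 2.2 in the preprint version of \cite{HK} (November 2010).

\subsection{On two normalizations}

The initial velocity is given there as $\lim(v_\eps-\av{\rho_\eps v_\eps})(0)$. This agrees with
\eqref{data} when $m_\eps\to0$. In general the momentum must be added back. For the stationary
solution $\rho_\eps=v_\eps=1$, the correctors vanish and $v=1$, whereas that formula gives
$v(0)=0$.

Also, in the convergence of the field, the factor $\se$ is printed there in front of the
correctors as well as $\dpar V_\eps$. Taken literally this would mean $\cE_\eps\to0$. That fails
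for the admissible data $\rho_\eps(0)=1+\se\cos(2\pi x_\parallel)$, $v_\eps(0)=0$, for which
$\cE_\eps(0)=\sin(2\pi x_\parallel)/2\pi$. The form \eqref{conv} is the one that appears in the
proof in \cite{HK}.

\subsection{On the extraction of subsequences}

Under \eqref{H} alone an extraction cannot be avoided, as the stationary solutions $\rho_\eps=1$,
$v_\eps=\sin(1/\eps)$ show. The proof in \cite{HK} also extracts subsequences, and then invokes
uniqueness for \eqref{lim}, which is established there for analytic solutions only. Part $(iii)$
of Theorem \ref{con} is the conclusion of that argument with its hypotheses written out. It
covers all the solutions of Theorem \ref{exi} whose data converge in the sense of \eqref{data}. We
do not know whether solutions to \eqref{lim} are unique in $H^s$. Accordingly, for convergent data
and a Sobolev bound alone, we do not claim the first two limits in \eqref{conv} for the whole
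family. The third one does hold for the whole family, since $E_\pm$ are determined by the data.

\section{Conclusion}

In the unknowns \eqref{change}, the drift-fluid system has no large coefficient. The uniform life
span then comes from a fixed point argument in which $\eps$ plays no role. The same unknowns are
compact, and the correctors are simply $A/2$ and $\overline{A}/2$, where $A$ is the limit of one
of them. Their transport equation is read off the only term of $R_\eps$ which oscillates at the
plasma frequency.

\end{document}
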